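\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pr}{\,\|\,}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Undecidability in the Hochschild cohomology of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, no algorithm decides whether the cup product on the Hochschild cohomology of a finite dimensional monomial algebra is zero in positive degrees. Vanishing of Hochschild cohomology along an arithmetic progression of degrees is undecidable as well, and so is isomorphism of Hochschild cohomology rings. The proof attaches to any finite family of matrices a monomial algebra whose cohomology records which products of odd length have the eigenvalue $1$. Over every field, it also yields a monomial algebra whose Hochschild cohomology has a transcendental Poincar\'e series. In positive characteristic we show that vanishing along an arithmetic progression is decidable.
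\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional algebra over a field $\kk$. Its Hochschild cohomology
\[
\HH^*(A)=\bigoplus_{d\geq 0}\operatorname{Ext}^d_{A\otimes A^{\mathrm{op}}}(A,A)
\]
is a graded-commutative algebra under the cup product \cite{Ge}. When $A$ is monomial, the resolution of Bardzell \cite{Ba} provides a cochain complex with a basis of pairs of paths, and Artenstein, Letz, Oswald and Solotar \cite{ALOS} found a formula for the cup product on this complex. Any single cohomology group and any single product can thus be computed. They also proved that the cup product is zero in positive degrees if the quiver has no oriented cycles, as Bustamante had conjectured \cite{Bu}. This leaves the problem of describing the ring for arbitrary monomial algebras, or at least of characterizing those whose cup product is zero. We show that no effective characterization exists.

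\begin{introthm}[Theorem~\ref{undecidable}]\label{A}
Let $\kk$ have characteristic zero. Each of the following questions about finite dimensional monomial algebras $A$ and $A'$ is undecidable, even if the eighth power of their radicals is zero.
\begin{enumerate}
\item Is the cup product on $\HH^*(A)$ zero in positive degrees?
\item Is $\HH^{6i}(A)=0$ for all $i\geq 1$?
\item Are $\HH^*(A)$ and $\HH^*(A')$ isomorphic as graded algebras? Are they isomorphic as graded vector spaces?
\end{enumerate}
\end{introthm}

Earlier work on monomial algebras points the other way. The cohomology ring has been described for algebras with radical square zero by Cibils \cite{Ci}, for truncated cycle algebras by Bardzell, Locateli and Marcos \cite{BLM}, for triangular string algebras by Redondo and Rom\'an \cite{RR}, and for gentle and graded gentle algebras in \cite{CSSS} and \cite{Op}. For an arbitrary monomial algebra, Green, Snashall and Solberg \cite{GSS} showed that the ring modulo nilpotence is finitely generated of Krull dimension at most one. Dotsenko, G\'elinas and Tamaroff \cite{DGT} gave a combinatorial criterion for the finite generation condition (Fg), and Han \cite{Han} gave an algorithm for Hochschild homology. Undecidable problems about graded algebras go back to Anick \cite{An85}; see \cite{MR} for recent results on differential graded algebras. Those results rely on non-monomial relations or on a differential. We know of no earlier undecidable homological property of finite dimensional monomial algebras.

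Theorem~\ref{A} follows from a realization theorem. Given matrices $M_1,\dots,M_m$ and a word $w=i_1\cdots i_r$, put $M_w=M_{i_1}\cdots M_{i_r}$. A \emph{necklace} is a nonempty word up to rotation, and it is \emph{primitive} if it is not a proper power. Let $\cN_n$ be the set of primitive necklaces in $1,\dots,m$ whose length divides $n$.

\begin{introthm}[Theorem~\ref{main}]\label{B}
Let $m\geq 2$, and let $M_1,\dots,M_m$ be square matrices of the same size over the prime field of $\kk$. One can construct a monomial algebra $A$ with $\rad^8A=0$ such that
\[
\HH^{3n+3}(A)\cong\bigoplus_{w\in\cN_n}\coker(M_w-1)\qquad\text{for every odd }n\geq1.
\]
All products of classes of positive degree lie in these groups. In characteristic zero they span the sum of the images of the natural maps $\ker(M_w-1)\to\coker(M_w-1)$.
\end{introthm}

The cochains of a monomial algebra always have a rational generating series. Theorem~\ref{B} shows that the series of the cohomology can be transcendental, over any field; see Corollary~\ref{transcendental}. It also gives one quiver with monomial relations whose cup product is zero in characteristic $0$ and nonzero in every odd characteristic; see Example~\ref{primes}.

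For question (2), the hypothesis on the characteristic in Theorem~\ref{A} is necessary.

\begin{introthm}[Theorem~\ref{decidable}]\label{C}
Let $\kk$ have positive characteristic. Given a monomial algebra $A$ and an eventually periodic set $S\subseteq\mathbb N$, one can decide whether $\HH^d(A)=0$ for all $d\in S$.
\end{introthm}

We leave open whether question (1) is decidable in positive characteristic, and whether finite dimensionality of $\HH^*(A)$ is decidable in characteristic zero.

In Section~\ref{sec:bardzell} we split Bardzell's complex according to free homotopy classes in the quiver. This is a concrete form of the decomposition by conjugacy classes in \cite{HS,CM}; compare also \cite{Han}. In Section~\ref{sec:algebra} we construct the algebra of Theorem~\ref{B}. The point is that suitable ambiguities contain exactly three ambiguities of the preceding degree, and the resulting three-term cocycle conditions can encode any linear equation with integer coefficients. We compute the ring in Section~\ref{sec:ring}. Section~\ref{sec:undecidable} proves Theorem~\ref{A} by a reduction from Post's correspondence problem, and Section~\ref{sec:positive} proves Theorem~\ref{C} using finite automata.

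\section{Ambiguities and Bardzell's complex}\label{sec:bardzell}

\begin{notation}
A \emph{monomial algebra} is a finite dimensional algebra $A=\kk Q/I$, where $Q$ is a finite quiver and $I$ is generated by finitely many paths of length at least two. As the input of an algorithm, $A$ is given by $Q$ and these paths. We compose paths from left to right, and write $s(p)$, $t(p)$ and $|p|$ for the source, target and length of a path $p$. The paths outside $I$ are called \emph{nonzero}; they form a basis $\cB$ of $A$.
\end{notation}

\begin{definition}
The \emph{ambiguities of degree $0$} are the vertices. For $d\geq1$, an \emph{ambiguity of degree $d$} is a path $u_1\cdots u_d$ such that $u_1$ is an arrow, all $u_i$ are nonzero, and for each $i<d$ the path $u_iu_{i+1}$ lies in $I$ while none of its proper initial subpaths does.
\end{definition}

These are the $(d-1)$-ambiguities of \cite{ALOS} and the $(d-1)$-chains of \cite{An86}. An ambiguity determines its decomposition, and hence its degree.

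\begin{theorem}[{\cite[Theorem~4.1]{Ba}; see also \cite[Sections~3 and~5]{ALOS}}]\label{bardzell}
The space $\HH^*(A)$ is the cohomology of a complex $C$ with the following description. A basis of $C^d$ consists of the symbols $p\pr b$, where $p$ is an ambiguity of degree $d$ and $b\in\cB$ is parallel to $p$. The differential is
\begin{equation}\label{diff}
\delta(p\pr b)=\sum_{e,e'}\pm\,(epe'\pr ebe'),
\end{equation}
summed over the pairs of paths for which $epe'$ is an ambiguity of degree $d+1$ and $ebe'\in\cB$. If $d$ is odd, all signs are $+$. If $d$ is even, exactly one of $e,e'$ is trivial, and the sign is $+$ when $e'$ is trivial and $-$ when $e$ is trivial.
\end{theorem}

For coefficients in another bimodule, $b$ is an element of the bimodule and $ebe'$ refers to its actions.

The \emph{class} of a parallel pair $(p,b)$ is the free homotopy class of the closed walk $pb^{-1}$ in $Q$. The differential preserves classes, so $C$ is a direct sum of subcomplexes, one for each class. Remove from $p$ and $b$ their longest common initial subpath, and then the longest common terminal subpath of what remains. This leaves a pair $(p',b')$ of one of four types:
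\begin{enumerate}
\item[(i)] both paths are trivial;
\item[(ii)] only $b'$ is trivial, so that $p'=\omega^j$ for a primitive closed path $\omega$ and some $j\geq1$;
\item[(iii)] only $p'$ is trivial;
\item[(iv)] neither is trivial, and they differ both in their first and in their last arrows.
\end{enumerate}
The walk $p'b'^{-1}$ is cyclically reduced. Hence the class determines the type. It also determines $j$ and $\omega$ up to rotation in type (ii), and the pair $(p',b')$ in type (iv).

We describe the summand $C(\omega,j)$ of a class of type (ii). Let $Q^\omega\to Q$ be the connected covering whose fundamental group is generated by $\omega$. It consists of an oriented cycle $L$, which lifts $\omega$, with trees attached. A path of $Q^\omega$ \emph{meets $L$} if one of its vertices lies on $L$. For such a path $b$, let $b^{(j)}$ be obtained by inserting $j$ turns around $L$ at one of these vertices. A path that leaves $L$ never returns, so the choice of vertex is immaterial. We call a path of $Q^\omega$ nonzero, or an ambiguity, if its image in $Q$ is.

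\begin{lemma}\label{cover}
The complex $C(\omega,j)$ has as basis the nonzero paths $b$ of $Q^\omega$ that meet $L$ and for which $b^{(j)}$ is an ambiguity. The degree of $b$ is that of $b^{(j)}$. One has $\delta b=\sum\pm\,ebe'$, summed over the extensions of $b$ that are basis elements of the next degree, with the signs of Theorem~\ref{bardzell}.
\end{lemma}

\begin{proof}
Send $b$ to the image of $b^{(j)}\pr b$ in $Q$. Conversely, a pair of the given class has the form $eze'\pr ee'$ with $z$ a rotation of $\omega^j$. Since $\omega$ is primitive, there is exactly one vertex of $L$ at which $z$ lifts to $j$ turns around $L$. We lift $ee'$ so that $e$ ends at this vertex. If $(ex)z'e''$ is a second such factorization, with $e'=xe''$, then $zx=xz'$. Thus $x$ is an initial subpath of a power of $z$ and lifts to $L$, so both factorizations give the same lift. The two constructions are mutually inverse and commute with extending paths.
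\end{proof}

A function $\theta\colon Q_1\to\kk$ extends additively to paths, and $b\mapsto\theta(b)b$ is a derivation of $A$. We need the cup product with its class $[\theta]\in\HH^1(A)$. It can be read off from the diagonal map of \cite{ALOS}, but the standard description as a connecting map is more convenient here.

Put $R=\kk[\varepsilon]/(\varepsilon^2)$ and $\tau=1+\varepsilon$, and fix an arrow $x_0$ of $L$. Define $\delta_\tau$ on $C(\omega,j)\otimes R$ by multiplying the term $ebe'$ of $\delta b$ by $\tau$ once for each occurrence of $x_0$ in $e$. If $\psi$ is a cocycle of $C(\omega,j)$, then $\delta_\tau\psi=\varepsilon\psi'$ for a cocycle $\psi'$. We set $\beta[\psi]=[\psi']$.

\begin{lemma}\label{bockstein}
The cup product with $[\theta]$ preserves the cohomology of $C(\omega,j)$. Up to a sign that depends only on the degree, it acts there as $\theta(\omega)\beta$.
\end{lemma}

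\begin{proof}
Let $A_\theta$ be the bimodule $A\otimes R$ with its left action twisted by the automorphism $b\mapsto(1+\varepsilon\theta(b))b$. The extension $0\to A\to A_\theta\to A\to0$ represents $\pm[\theta]$. Since the cup product is the Yoneda product, multiplication by $[\theta]$ is the connecting map of this extension, up to sign. Bardzell's complex for $A_\theta$ is $C\otimes R$, with each term of \eqref{diff} multiplied by $1+\varepsilon\theta(e)$. This differential preserves $C(\omega,j)\otimes R$.

Pull $\theta$ back to $Q^\omega$, and let $\theta'$ take the value $\theta(\omega)$ on $x_0$ and $0$ on all other arrows. As $L$ is the only cycle of $Q^\omega$, there is a function $h$ on the vertices with $\theta(e)-\theta'(e)=h(t(e))-h(s(e))$ for all paths $e$. The map $b\mapsto(1+\varepsilon h(s(b)))b$ identifies the complexes twisted by $\theta$ and by $\theta'$, and it is the identity modulo $\varepsilon$. So the two connecting maps agree, and the one for $\theta'$ is $\theta(\omega)\beta$.
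\end{proof}

\section{The monomial algebra of a family of matrices}\label{sec:algebra}

Fix $m\geq2$ and $D\times D$ matrices $M=(M_1,\dots,M_m)$ over the prime field of $\kk$, acting on row vectors. Choose integer matrices $P_i$ and an integer $\kappa$, nonzero in $\kk$, with $M_i=\kappa^{-1}P_i$. We first write down a system of linear equations on a small quiver. Then we encode each equation by additional arrows and relations.

\subsection*{The core and its equations}
The \emph{core} is the quiver formed by $m$ oriented cycles $\ell_i=x_{i,1}\cdots x_{i,12}$ of length $12$, which share their starting vertex $o$ and are otherwise disjoint.

Each core vertex $v$ carries a row vector $\xi_v=(\xi_{v,1},\dots,\xi_{v,r_v})$ of unknowns. For $v\neq o$ we take $r_v=D$. The vector $\xi_o$ consists of $2m$ blocks $\xi_i^{\mathrm{in}},\xi_i^{\mathrm{out}}$ of length $D$, where $1\leq i\leq m$. For an arrow $x$ of $\ell_i$ put $\xi_x^-=\xi_{s(x)}$ and $\xi_x^+=\xi_{t(x)}$, except that $\xi_x^-=\xi_i^{\mathrm{out}}$ if $s(x)=o$ and $\xi_x^+=\xi_i^{\mathrm{in}}$ if $t(x)=o$. The arrows carry the following equations:
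\begin{align}
\xi_x^--\xi_x^+&=0&&\text{on }x=x_{i,r}\text{ with }r\neq6,\label{eq1}\\
\xi_x^-P_i-\kappa\,\xi_x^+&=0&&\text{on }x=x_{i,6},\label{eq2}\\
\textstyle\sum_i\xi_i^{\mathrm{in}}-\sum_i\xi_i^{\mathrm{out}}&=0&&\text{on }x=x_{1,1},\text{ in addition to \eqref{eq1}.}\label{eq3}
\end{align}
Each of these stands for $D$ scalar equations. A scalar equation on $x$ has the form
\begin{equation}\label{scalar}
f(\xi_{s(x)})+g(\xi_{t(x)})=0
\end{equation}
for linear forms $f,g$ with integer coefficients; in \eqref{eq3} we have $g=0$.

\subsection*{Stems}
To each core vertex $v$ we attach arrows $a_{v,0},\dots,a_{v,r_v}$ ending at $v$, the \emph{entry stems}, and arrows $c_{v,0},c_{v,1}$ starting at $v$, the \emph{exit stems}. The other endpoint of each stem is a new vertex.

Let $G$ be the bipartite graph whose vertices are the stems and whose edges are the paths $axc$, where $a$ is an entry stem, $x$ is a core path of length $0$ or $1$, and $c$ is an exit stem. This edge joins $a$ to $c$ and \emph{lies over} $x$. For $1\leq r\leq r_v$, the edges over $v$ contain the square
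\[
S_{v,r}=(a_{v,0},\ c_{v,0},\ a_{v,r},\ c_{v,1},\ a_{v,0}).
\]
For an integer linear form $f=\sum_r f_r\xi_{v,r}$, let $W(f)$ be the closed walk in $G$ that runs $f_r$ times around $S_{v,r}$ for each $r$, backwards if $f_r<0$, and then along the edge $a_{v,0}c_{v,0}$ and back. All pieces pass through $a_{v,0}$ and $c_{v,0}$, so we may base them at either of these stems.

\subsection*{Twigs and faces}
For each scalar equation \eqref{scalar} on an arrow $x\colon v\to v'$, consider the following closed walk in $G$:
\begin{equation}\label{walk}
W(f)\text{ based at }a_{v,0},\quad a_{v,0}xc_{v',0},\quad W(g)\text{ based at }c_{v',0},\quad a_{v,0}xc_{v',0}\text{ backwards}.
\end{equation}
Its length is at least $6$. For each position on this closed walk we add a new arrow, called a \emph{twig}, whose free endpoint is a new vertex. If the walk is at an entry stem $a$, the twig $\alpha$ ends at $s(a)$. If it is at an exit stem $c$, the twig $\gamma$ starts at $t(c)$. Each step of the walk, along an edge $ax'c$, now determines a path
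\[
\bullet\xrightarrow{\ \alpha\ }\bullet\xrightarrow{\ a\ }\bullet\xrightarrow{\ x'\ }\bullet\xrightarrow{\ c\ }\bullet\xrightarrow{\ \gamma\ }\bullet\,,
\]
where $\alpha$ and $\gamma$ are the twigs of the two ends of the step. We call this path a \emph{face} over $x'$. The twigs and faces of one scalar equation are the vertices and sides of a \emph{polygon}. Different polygons have no twig in common.

\begin{definition}
Let $Q$ consist of the core, the stems and the twigs. Below, $x$ denotes a core path, $a,c$ denote stems and $\alpha,\gamma$ denote twigs. The algebra $A(M)$ is the quotient of $\kk Q$ by the following paths:
\begin{enumerate}
\item[(R1)] $x$ with $|x|=8$;
\item[(R2)] $ax$ and $xc$ with $|x|=4$;
\item[(R3)] $\alpha ax$ and $xc\gamma$ with $|x|=2$;
\item[(R4)] $\alpha axc\gamma$ with $|x|\leq1$, unless this path is a face.
\end{enumerate}
\end{definition}

Nonzero paths have length at most $7$, so $A(M)$ is a monomial algebra with $\rad^8A(M)=0$. We now determine its complex $C$.

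\begin{lemma}\label{parallel}
Let $b$ be a nonzero path and let $p\neq b$ be parallel to $b$. Then $p$ arises from $b$ by inserting a closed core path.
\end{lemma}

\begin{proof}
The stems and twigs form trees directed towards or away from the core. Parallel paths therefore have the same stems and twigs, and we may assume that $b$ and $p$ lie in the core. If $b$ avoids $o$, then $p$ begins with $b$. Otherwise $b=b_1b_2$, where $b_1$ ends at $o$. Since $|b|<12$, the path $p$ must also visit $o$, and it has the form $b_1\ell_{i_1}\cdots\ell_{i_r}b_2$.
\end{proof}

Give core arrows \emph{mass} $1$, stems mass $4$ and twigs mass $2$. The mass $\mu(q)$ of a path $q$ is the sum of the masses of its arrows.

\begin{lemma}\label{long}
Let $q$ be a path with at least $12$ core arrows, and let $\nu,\nu'$ be the masses of its first and last arrows. Write $\mu(q)=8h+\rho$ with $0\leq\rho<8$.
\begin{enumerate}
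\item If $\rho<\min(\nu,\nu')$, then $q$ is an ambiguity of degree $2h$.
\item If $\max(\nu,\nu')\leq\rho<\nu+\nu'$, then $q$ is an ambiguity of degree $2h+1$.
\end{enumerate}
In all other cases $q$ is not an ambiguity.
\end{lemma}

\begin{proof}
No relation (R4) occurs in $q$, and a subpath of $q$ lies in $I$ if and only if its mass is at least $8$. Label each vertex of $q$ by the mass of the initial subpath that ends there, and put $N=\mu(q)$. The labels include $0$, $\nu$ and all integers from $6$ to $N-6$, and the two largest labels are $N-\nu'$ and $N$. Set $s_{2i}=8i$ and $s_{2i+1}=8i+\nu$, and let $t_i$ be the least label that is at least $s_i$. Then $t_i=s_i$ whenever $s_i\leq N-8$.

In a decomposition $q=u_1\cdots u_d$ as an ambiguity we have $d\geq2$, and $u_i$ ends at $t_i$. This follows by induction: $u_{i+1}u_{i+2}\in I$ forces $t_i\leq N-8$, so $t_i=s_i$, and $u_{i+2}$ ends at the least label that is at least $s_i+8=s_{i+2}$. Hence $q$ is an ambiguity of degree $d$ if and only if $t_d=N$ and the pieces $u_i$ cut out by $t_0,\dots,t_d$ are nonzero.

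The condition $t_d=N$ reads $N-\nu'<s_d\leq N$. If it holds, then $t_i=s_i$ for $i\leq d-2$, so $u_1,\dots,u_{d-2}$ have mass $\nu$ or $8-\nu$ and are nonzero. The piece $u_{d-1}$ is nonzero if and only if $t_{d-1}<s_d$, that is, $s_{d-1}\leq N-\nu'$. The piece $u_d$ is nonzero if and only if $s_{d-1}>N-8$. Since $\nu+\nu'\leq8$, these inequalities amount to (1) for even $d$ and to (2) for odd $d$.
\end{proof}

Up to rotation, the primitive closed paths of $Q$ are the paths $\omega=\ell_{i_1}\cdots\ell_{i_r}$, where $w=i_1\cdots i_r$ is a primitive necklace. We write $C(w,j)$ for $C(\omega,j)$ and call $n=j|w|$ its \emph{level}. The summands of level $n$ are indexed by $\cN_n$. By Lemma~\ref{parallel}, the only other summand of $C$ is spanned by the symbols $b\pr b$; we give it level $0$.

\begin{lemma}\label{table}
A basis of the complex $C(w,j)$ of level $n$ consists of the paths of $Q^\omega$ that meet $L$ and have one of the following forms.
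\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{degree}&n\text{ even}&n\text{ odd}\\\hline
3n&\text{core vertices}&\text{none}\\
3n+1&\text{core arrows};\ a;\ c&\text{core paths of length }4;\ a;\ c\\
3n+2&axc\text{ with }|x|\leq3&\text{core paths of length }5;\ \alpha a;\ c\gamma;\ axc\text{ with }|x|\leq3\\
3n+3&\text{none}&\text{faces}
\end{array}
\]
The complex is zero in all other degrees.
\end{lemma}

\begin{proof}
By Lemma~\ref{cover} we must apply Lemma~\ref{long} to $b^{(j)}$, for each nonzero path $b$ that meets $L$. Its mass is $\mu(b)+12n$. It begins with the same stem or twig as $b$ if there is one, and with a core arrow otherwise; the same holds at its end. Let $s$ be the number of core arrows of $b$. The possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
b&\text{range}&\{\nu,\nu'\}&\mu(b^{(j)})-12n&\text{admissible }\rho\\\hline
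x&s\leq7&\{1\}&s&0,1\\
ax,\ xc&s\leq3&\{1,4\}&4+s&0,4\\
\alpha ax,\ xc\gamma&s\leq1&\{1,2\}&6+s&0,2\\
axc&s\leq3&\{4\}&8+s&0,\dots,7\\
\alpha axc,\ axc\gamma&s\leq1&\{2,4\}&10+s&0,1,4,5\\
\text{faces}&s\leq1&\{2\}&12+s&0,1,2,3
\end{array}
\]
For even $n$ we have $12n=8h$ with $2h=3n$. For odd $n$ we have $12n=8h-4$ with $2h=3n+1$. Reading off the residue $\rho$ in each row gives the stated basis and degrees.
\end{proof}

\section{The Hochschild cohomology ring}\label{sec:ring}

The summand of level $0$ is the cellular cochain complex of the graph $Q$, because ambiguities of degree at least two lie in $I$. Its cohomology is $\kk$ in degree $0$ and $\kk^m$ in degree $1$. The latter space consists of the classes $[\theta]$, with coordinates $\theta(\ell_1),\dots,\theta(\ell_m)$. For a necklace $w=i_1\cdots i_r$ we put $\theta(w)=\theta(\ell_{i_1})+\dots+\theta(\ell_{i_r})$.

\begin{theorem}\label{main}
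Let $A=A(M)$.
\begin{enumerate}
\item We have $\HH^0(A)=\kk$ and $\HH^1(A)=\kk^m$. For $d\geq2$, the group $\HH^d(A)$ vanishes unless $d=3n+2$ with $n\geq1$, or $d=3n+3$ with $n$ odd.
\item For odd $n$ we have $\HH^{3n+3}(A)\cong\bigoplus_{w\in\cN_n}\coker(M_w-1)$.
\item There are integers $k_n$, depending only on $n$, $m$, $D$ and $\kk$, such that
\[
\dim\HH^{3n+2}(A)=\begin{cases}k_n&\text{if $n\geq2$ is even,}\\ k_n+\sum_{w\in\cN_n}\dim\ker(M_w-1)&\text{if $n$ is odd.}\end{cases}
\]
\item A product of two homogeneous classes of positive degree is zero unless their degrees are $1$ and $3n+2$ with $n$ odd. In that case, the image of
\[
[\theta]\smile-\colon\HH^{3n+2}(A)\to\HH^{3n+3}(A)
\]
is the sum, over the $w\in\cN_n$ with $\theta(w)\neq0$, of the images of the natural maps $\ker(M_w-1)\to\coker(M_w-1)$.
\end{enumerate}
\end{theorem}

Before the proof we show that, in odd level, the last differential reduces to the matrix $M_w$. We use $\delta_\tau$ from Section~\ref{sec:bardzell}. As the arrow $x_0$ of $L$ we choose the lift of $x_{i_1,2}$ that belongs to the first letter $i_1$ of $w$.

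\begin{lemma}\label{reduction}
Let $C(w,j)$ have odd level $n$. The $R$-linear map
\[
\delta_\tau\colon C(w,j)^{3n+2}\otimes R\to C(w,j)^{3n+3}\otimes R
\]
is isomorphic to the direct sum of an identity map, a map $R^r\to0$, and the endomorphism $M_w-\tau$ of $R^D$. The number $r$ depends only on $w$, $m$ and $D$.
\end{lemma}

\begin{proof}
We regard $\delta_\tau\psi=0$ as a system of linear equations in the coordinates of $\psi$, with one equation for each face meeting $L$. Solving an equation for an unknown with invertible coefficient, and substituting into the other equations, splits off an identity block. We call this an \emph{elimination}.

Write $y_\alpha=-\psi(\alpha a)$, $y_\gamma=\psi(c\gamma)$ and $z_{axc}=\psi(axc)$, with the convention that $\psi$ is zero on paths that do not meet $L$. By Lemmas~\ref{cover} and~\ref{table}, the equation of a face $\alpha axc\gamma$ is
\begin{equation}\label{face}
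z_{axc}-y_\alpha+\tau_x\,y_\gamma=0,
\end{equation}
where $\tau_x=\tau$ if $x=x_0$ and $\tau_x=1$ otherwise. The coordinates of the core paths of length $5$ occur in no equation.

\step{Step 1. A change of unknowns.}
We integrate $z$ along walks in the lift of $G$, counting an edge positively when it is crossed from the entry stem to the exit stem, and negatively otherwise. For each vertex $v$ of $L$ and $1\leq i\leq r_v$, let $\xi_{v,i}$ be the integral of $z$ over $S_{v,i}$. The edge $a_{v,i}c_{v,1}$ occurs in this square and in no other. We may therefore use $\xi_{v,i}$ as an unknown in place of $z_{a_{v,i}c_{v,1}}$. The integral of $z$ over $W(f)$ is then $f(\xi_v)$.

\step{Step 2. Elimination of the twigs.}
The twigs and faces of $Q^\omega$ are partitioned into lifts of polygons. Consider one that belongs to an equation \eqref{scalar} and to a core arrow $x\colon v\to v'$ of $Q^\omega$ meeting $L$; the others contribute nothing. Let $\alpha_0,\alpha_1$ be the twigs at the beginning and end of $W(f)$ in \eqref{walk}, and let $\gamma_1,\gamma_0$ be those at the beginning and end of $W(g)$. Put $z_x=z_{a_{v,0}xc_{v',0}}$.

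Suppose first that $v$ and $v'$ lie on $L$. Going around the polygon from $\alpha_0$, we use each equation \eqref{face} except the last to eliminate the unknown of the next twig. This gives
\[
y_{\alpha_1}=y_{\alpha_0}-f(\xi_v),\qquad \tau_xy_{\gamma_1}=y_{\alpha_1}-z_x,\qquad y_{\gamma_0}=y_{\gamma_1}-g(\xi_{v'}).
\]
The last equation is $\tau_xy_{\gamma_0}=y_{\alpha_0}-z_x$. After substitution, $y_{\alpha_0}$ and $z_x$ cancel, and up to sign it becomes
\begin{equation}\label{twisted}
f(\xi_v)+\tau_x\,g(\xi_{v'})=0.
\end{equation}

Suppose next that $v$ lies on $L$ and $v'$ does not. Then the twigs at $v'$ and the faces over $v'$ are absent, and the two faces over $x$ give $y_{\alpha_0}=z_x$ and $y_{\alpha_1}=z_x$. We eliminate $y_{\alpha_0}$ by the first of these equations, and the other twigs by the faces over $v$. The remaining equation is $f(\xi_v)=0$. In the same way we obtain $g(\xi_{v'})=0$ if only $v'$ lies on $L$.

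We are left with the equations \eqref{twisted} for all core arrows $x$ meeting $L$, in which $\xi_v$ is read as $0$ if $v$ is not on $L$. The remaining unknowns other than the $\xi_{v,i}$ occur in no equation, and they give the summand $R^r\to0$.

\step{Step 3. Elimination along $L$.}
Consider a lift of $o$ on $L$ at which $L$ arrives through $\ell_i$ and leaves through $\ell_{i'}$. The equations \eqref{eq1} on the adjacent arrows outside $L$ eliminate $\xi_h^{\mathrm{in}}$ for $h\neq i$ and $\xi_h^{\mathrm{out}}$ for $h\neq i'$, by setting them to zero. Equation \eqref{eq3} at this vertex then reads $\xi_{i'}^{\mathrm{out}}=\xi_i^{\mathrm{in}}$.

Now start with $\xi=\xi_{t(x_0)}$ and go once around $L$. Each block of equations eliminates the next block of unknowns. The vector is multiplied by $M_i$ on each lift of $x_{i,6}$ and is otherwise unchanged. We arrive at $\xi_{s(x_0)}=\xi M_w$. Only the equations on $x_0$ remain, and they read $\xi(M_w-\tau)=0$.

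Finally, $r$ is the number of unknowns minus the number of equations of the original system. The only basis elements that depend on $M$ are those containing twigs. In Step~2, a polygon with both $v$ and $v'$ on $L$ has as many twigs as faces. If only one of $v,v'$ lies on $L$, the faces meeting $L$ outnumber the twigs at that vertex by one. The number of polygons of each kind does not depend on $M$, so neither does $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We compute the cohomology of a summand $C(w,j)$ of level $n\geq1$, using Lemmas~\ref{cover} and~\ref{table}. Cochains are again extended by zero to paths that do not meet $L$.

\step{Case 1. The level $n$ is even.}
If $\varphi$ has degree $3n$, then $(\delta\varphi)(a_{v,0})=\varphi(v)$ for each vertex $v$ of $L$. So there is no cohomology in degree $3n$. It also follows that a cocycle $\psi$ of degree $3n+1$ can be changed by a coboundary so that $\psi(a_{v,0})=0$ for all $v$. The cocycle condition says that the values of $\psi$ on the arrows of $axc$ add up to zero, for every basis element $axc$. Taking $x$ trivial shows that $\psi$ vanishes on the exit stems, and then on the entry stems. Taking $|x|=1$ shows that it vanishes on the core arrows. Thus the cohomology is concentrated in degree $3n+2$. The complex involves no twigs, so it does not depend on $M$.

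\step{Case 2. The level $n$ is odd.}
Let $\varphi$ be a cocycle of degree $3n+1$. Each stem $a_{v,0}$ has a twig $\alpha$, and $(\delta\varphi)(\alpha a_{v,0})=\varphi(a_{v,0})$. Moreover $(\delta\varphi)(ac)=\varphi(c)-\varphi(a)$. Hence $\varphi$ vanishes on all stems. It also takes the same value on the initial and terminal subpaths of length $4$ of any core path of length $5$. Since $m\geq2$, every core path can be continued until its last four arrows no longer meet $L$. Therefore $\varphi=0$, and $\delta$ is injective in degree $3n+1$.

Reducing Lemma~\ref{reduction} modulo $\varepsilon$, we find that the cohomology in degree $3n+3$ is $\coker(M_w-1)$, and that the cocycles of degree $3n+2$ form the space $\kk^r\oplus\ker(M_w-1)$. The cohomology in degree $3n+2$ thus has dimension
\[
r-\dim C(w,j)^{3n+1}+\dim\ker(M_w-1),
\]
and the first two terms do not depend on $M$. For $\xi\in\ker(M_w-1)$ we have $\xi(M_w-\tau)=-\varepsilon\xi$. So $\beta$ vanishes on $\kk^r$, and on $\ker(M_w-1)$ it is the negative of the natural map to $\coker(M_w-1)$.

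\medskip
Summing over all classes proves (1), (2) and (3). For (4), note that $A$ is graded by path length. The cup product is therefore additive for $|p|-|b|$, which is $12$ times the level. Call $d-3n$ the \emph{excess} of a class of degree $d$ and level $n$. The excess is additive under products. For nonzero classes it is $0$ or $1$ in level $0$, it is $2$ in positive even level, and it is $2$ or $3$ in odd level. A nonzero product of classes of positive degree must therefore have one factor in $\HH^1(A)$ and the other of odd level and excess $2$. Lemma~\ref{bockstein} and the computation of $\beta$ give the image of this multiplication.
\end{proof}

In characteristic zero, a single $\theta$ with $\theta(\ell_i)=1$ for all $i$ has $\theta(w)\neq0$ for every $w$. This completes the proof of Theorem~\ref{B}.

\begin{corollary}\label{transcendental}
Over every field there is a monomial algebra $A$ for which the series $\sum_d\dim\HH^d(A)\,t^d$ is transcendental over $\mathbb C(t)$.
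\end{corollary}

\begin{proof}
Take $m=2$, $D=1$ and $M_1=M_2=1$. For odd $n$, the dimension $b_n$ of $\HH^{3n+3}(A(M))$ is the number of all binary necklaces of length $n$. With Euler's function $\phi$,
\[
b_n=\frac1n\sum_{d\mid n}\phi(d)2^{n/d}=\frac{2^n}{n}+O(2^{n/3}).
\]
So $F(t)=\sum_{n\text{ odd}}b_nt^n$ differs from $\frac12\log\frac{1+2t}{1-2t}$ by a function that is holomorphic for $|t|<2^{-1/3}$. An algebraic function has no logarithmic singularity, so $F$ is transcendental. If the Poincar\'e series were algebraic, then so would be its part in degrees divisible by $6$, which is $1+t^3F(t^3)$.
\end{proof}

\section{Undecidability in characteristic zero}\label{sec:undecidable}

An instance of \emph{Post's correspondence problem} consists of words $f_1,g_1,\dots,f_l,g_l$ in the alphabet $\{1,2\}$. A \emph{solution} is a sequence $i_1,\dots,i_r$ with $r\geq1$ and $f_{i_1}\cdots f_{i_r}=g_{i_1}\cdots g_{i_r}$. No algorithm decides whether a given instance has a solution \cite{Po}.

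The encoding of words by matrices in the next proof is due to Paterson \cite{Pa}, and the use of tensor squares is a standard device in the theory of weighted automata. The powers of $2$ are there to prevent accidental eigenvalues.

\begin{lemma}\label{post}
From an instance of Post's correspondence problem one can compute rational $10\times10$ matrices $M_1,\dots,M_m$, with $m\geq2$, that have the following properties.
\begin{enumerate}
\item If the instance has no solution, then no product $M_w$ with $w$ nonempty has the eigenvalue $1$.
\item If it has a solution, then $M_w=\operatorname{diag}(0,\dots,0,1)$ for some primitive word $w$ of odd length.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle u\rangle$ be the integer whose expansion in base $3$ is the word $u$ in $\{1,2\}$. The map $u\mapsto\langle u\rangle$ is injective. Put
\[
T_i=\begin{pmatrix}1&\langle f_i\rangle&\langle g_i\rangle\\0&3^{|f_i|}&0\\0&0&3^{|g_i|}\end{pmatrix},\qquad U_i=T_i\otimes T_i,\qquad\lambda=(1,0,0)\otimes(1,0,0).
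\]
Then $(1,0,0)T_{i_1}\cdots T_{i_r}=(1,F,G)$, where $F=\langle f_{i_1}\cdots f_{i_r}\rangle$ and $G=\langle g_{i_1}\cdots g_{i_r}\rangle$. Every monomial of degree at most two in $F$ and $G$ is an entry of $(1,F,G)\otimes(1,F,G)$. Hence there is a fixed integer column vector $\eta$ with
\[
\lambda U_{i_1}\cdots U_{i_r}\eta=1+2(F-G)^2.
\]
Our family consists of the following $2l+2$ block matrices on $\mathbb Q^9\oplus\mathbb Q$:
\[
X_i=\begin{pmatrix}2U_i&0\\0&0\end{pmatrix},\quad Y_i=\begin{pmatrix}0&0\\2\lambda U_i&0\end{pmatrix},\quad Z=\begin{pmatrix}0&\eta\\0&0\end{pmatrix},\quad H=\begin{pmatrix}0&0\\0&\frac12\end{pmatrix}.
\]
For $r\geq1$ and $h\geq0$ we have
\begin{equation}\label{block}
Y_{i_1}X_{i_2}\cdots X_{i_r}ZH^h=\operatorname{diag}\bigl(0,\dots,0,\,2^{r-h}(1+2(F-G)^2)\bigr).
\end{equation}
A solution, together with $h=r$, gives a word of length $2r+1$ as required in (2). It is primitive because $Z$ occurs only once.

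Conversely, suppose that $M_w$ has the eigenvalue $1$. Then $M_w^2\neq0$. Each of our matrices has a single nonzero block, so up to rotation $w$ is a word in the $X_i$, a power of $H$, or a product of words as in \eqref{block}. In the first case $M_w$ is twice an integer matrix, so $\det(1-M_w)$ is odd. In the second case the eigenvalues are $0$ and $2^{-|w|}$. Both cases are impossible. In the third case, a power of $2$ times a nonempty product of odd numbers $1+2(F-G)^2$ equals $1$. Each of these odd numbers must be $1$, which gives a solution.
\end{proof}

\begin{theorem}\label{undecidable}
Let $\kk$ have characteristic zero. The questions in Theorem~\ref{A} are undecidable for monomial algebras with $\rad^8=0$.
\end{theorem}

\begin{proof}
Given an instance of Post's correspondence problem, let $M$ be the family of Lemma~\ref{post}. Put $A=A(M)$, and let $A'$ be the algebra of the family of $m$ zero matrices of the same size. The quivers and relations of both algebras can be computed from the instance. By Theorem~\ref{main}, we have $\HH^{6i}(A')=0$ for all $i\geq1$, and the cup product of $A'$ is zero in positive degrees.

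If the instance has no solution, then every $M_w-1$ is invertible. Theorem~\ref{main} shows that $\HH^{6i}(A)=0$ for all $i\geq1$, that the cup product of $A$ is zero in positive degrees, and that $\dim\HH^d(A)=\dim\HH^d(A')$ for all $d$. In particular, $\HH^*(A)\cong\HH^*(A')$ as graded algebras.

If the instance has a solution, take $w$ as in Lemma~\ref{post}(2) and put $n=|w|$. The map $\ker(M_w-1)\to\coker(M_w-1)$ is nonzero, and $\theta(w)\neq0$ for some $\theta$. So $\HH^{3n+3}(A)$ contains a nonzero product of classes of positive degree, while $\HH^{3n+3}(A')=0$.

An algorithm for any of the questions would therefore solve Post's correspondence problem.
\end{proof}

The products in any one degree can be computed. It follows that, in characteristic zero, the least degree of a nonzero product of classes of positive degree is not bounded by any computable function of $\dim A$.

\section{Hochschild cohomology in positive characteristic}\label{sec:positive}

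We return to an arbitrary monomial algebra $A=\kk Q/I$, and use two results on finite automata.
\begin{itemize}
\item The finite words that satisfy a sentence of monadic second-order logic form a regular language, and an automaton for it can be computed from the sentence \cite{Bue}.
\item An automaton with $N\geq2$ states and at least two input letters accepts a primitive word if and only if it accepts one of length at most $3N-3$. It accepts infinitely many if and only if it accepts one of length between $N$ and $3N-3$ \cite{IKSY}.
\end{itemize}
We also need to know that residues of degrees suffice to write down the differential.

\begin{lemma}\label{degrees}
Let $p$ and $epe'$ be ambiguities of degrees $d$ and $d'$, with $e$ and $e'$ nonzero. Then $d'=d+1$ if and only if $d'\equiv d+1\pmod 8$.
\end{lemma}

\begin{proof}
Let $\iota(q)$ be the largest number of non-overlapping subpaths of $q$ that lie in $I$. It is found by repeatedly removing the shortest initial subpath in $I$. For an ambiguity $u_1\cdots u_d$, this procedure removes $u_1u_2$, $u_3u_4$, and so on, whence $\iota(p)=\lfloor d/2\rfloor$. A subpath of $epe'$ in $I$ either lies in $p$ or has an endpoint of $p$ in its interior. So $\iota(p)\leq\iota(epe')\leq\iota(p)+2$, and $-1\leq d'-d\leq5$.
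\end{proof}

\begin{theorem}\label{decidable}
Let $\kk$ have positive characteristic. There is an algorithm that, given a monomial algebra $A$ and an eventually periodic set $S\subseteq\mathbb N$, decides whether $\HH^d(A)=0$ for all $d\in S$. One can also decide whether this holds for all but finitely many $d\in S$.
\end{theorem}

\begin{proof}
The complex $C$ is defined over the prime field, so we may assume that $\kk$ is finite. Call a class \emph{bad} if its summand of $C$ contains a cocycle that is supported in degrees belonging to $S$ and is not a coboundary. Each summand is finite dimensional, and so is each $C^d$. We must therefore decide whether there is a bad class, and whether there are infinitely many.

The nontrivial ambiguities whose degree lies in a given eventually periodic set form a regular language in the alphabet $Q_1$. Indeed, an automaton can read the pieces $u_1,u_2,\dots$ in turn, remembering only the last piece and the image of their number in a finite quotient of $\mathbb N$. So we can compute a finite monoid $\Sigma$ and a homomorphism $\pi$ from the words in $Q_1$ to $\Sigma$ with the following property. For a nontrivial path $p$, the element $\pi(p)$ determines whether $p$ is an ambiguity and, if so, its degree modulo $8$ and whether this degree lies in $S$. We treat the four types of Section~\ref{sec:bardzell} in turn.

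\step{Case 1. Types \textup{(i)} and \textup{(iii)}.}
Here $|p|\leq|b|$. There are finitely many such basis elements, and we compute their cohomology directly.

\step{Case 2. Type \textup{(iv)}.}
The summand of $(p',b')$ has as basis the pairs $(e,e')$ for which $eb'e'$ is nonzero and $ep'e'$ is an ambiguity. By Lemma~\ref{degrees}, whether it is bad depends only on $b'\in\cB$ and $\pi(p')\in\Sigma$. For each of these finitely many values, the possible paths $p'$ form a regular language. We determine whether this language is empty, finite or infinite, and if it is not empty we test one of its elements.

\step{Case 3. Type \textup{(ii)}.}
Write $\omega=x_0\cdots x_{l-1}$, with indices modulo $l$, and let $\omega_i$ be the rotation that starts with $x_i$. Cut each basis element of Lemma~\ref{cover} at its first vertex on $L$. This identifies the basis of $C(\omega,j)$ with the set of triples $(i,e,e')$ such that
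\begin{itemize}
\item $e$ ends and $e'$ starts at $s(x_i)$, and $ee'$ is nonzero;
\item $e$ does not end with the arrow $x_{i-1}$;
\item $e\omega_i^je'$ is an ambiguity.
\end{itemize}
Extending the path $ee'$ does not change $i$ if $e$ is nontrivial. If $e$ is trivial, it moves $i$ back by the number of arrows by which the extension follows $L$. This number is less than the Loewy length $N$ of $A$. By Lemma~\ref{degrees}, the differential thus links only positions at cyclic distance less than $N$. Its entries are determined by the arrows $x_h$ and the elements $\pi(\omega_h)^j$ for $h$ within cyclic distance $N$ of these positions. The same data determine which triples are basis elements and which have degree in $S$.

In particular, $j$ enters only through the map $\sigma\mapsto\sigma^j$ on $\Sigma$. Compute $1\leq j_0<j_1$ for which these maps agree. For $j\geq j_0$, badness of $(\omega,j)$ is then periodic in $j$ with period $j_1-j_0$. It suffices to treat each $j<j_1$ separately.

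Fix $j$. The description by triples makes sense for every closed path $\omega$, primitive or not. Since $\kk$ and $\cB$ are finite, a cochain is a tuple of sets of positions of $\omega$, of fixed length: for each pair $(e,e')$ and each scalar, we record the positions $i$ at which the cochain takes that value. The condition $\pi(\omega_i)=\sigma$ is definable in monadic second-order logic, because $\pi(\omega_i)=\pi(x_i\cdots x_{l-1})\pi(x_0\cdots x_{i-1})$. Each coordinate of $\delta\psi$ is a sum in $\kk$ of a bounded number of terms at cyclically nearby positions. Hence the statement
\begin{quote}
$\omega$ is a closed path, and there is a cochain $\psi$, supported in degrees in $S$, such that $\delta\psi=0$ and $\psi\neq\delta\varphi$ for every cochain $\varphi$
\end{quote}
is a monadic second-order sentence about the word $\omega$, which we can write down from $A$, $S$ and $j$. By \cite{Bue} we obtain an automaton for it. By \cite{IKSY} we can decide whether this automaton accepts a primitive word, and whether it accepts infinitely many.

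There is a bad class of type (ii) if and only if one of these automata accepts a primitive word. There are infinitely many if and only if one of them accepts infinitely many primitive words, or one with $j\geq j_0$ accepts at least one.
\end{proof}

Thus question (2) of Theorem~\ref{A} is decidable over $\kk$ if and only if $\kk$ has positive characteristic. Our last example shows that the answer to questions (1) and (2) in characteristic zero cannot be found by passing to a large prime.

\begin{example}\label{primes}
Take $m=2$, $D=1$, $P_1=2$, $P_2=4$ and $\kappa=1$. The quiver and relations of $A(M)$ are then the same over all fields. Each $M_w$ is a power of $2$ with positive exponent. In characteristic $0$ or $2$ it is different from $1$. So $\HH^{6i}(A(M))=0$ for all $i\geq1$, and the cup product is zero in positive degrees.

Now let $\kk$ have odd characteristic, and let $h\geq2$ be the multiplicative order of $2$ in $\kk$. Let $w$ consist of $2h-2$ letters $1$ followed by one letter $2$. This word is primitive, its length is odd, and $M_w=2^{2h}=1$. Choose $\theta$ with $\theta(\ell_1)=0$ and $\theta(\ell_2)=1$, so that $\theta(w)=1$. By Theorem~\ref{main}, the map
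\[
[\theta]\smile-\colon\HH^{6h-1}(A(M))\to\HH^{6h}(A(M))
\]
is nonzero.
\end{example}

\end{document}
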